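\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}


\numberwithin{equation}{section}

\newcommand{\bi}{\bfseries\itshape}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cd}{,\dots,}
\newcommand{\cn}{\colon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{Co}}
\newcommand{\fp}[1]{\boldsymbol{\{}#1\boldsymbol{\}}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Dyadic Averages and Convex Hulls]{Dyadic Averages and the Convex
Hulls of Approximately Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

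\begin{abstract}
Call a subset $A$ of a normed space {\bi approximately convex\/} if the
midpoint of any two of its points is within distance $1$ of $A$.  Let
$\kappa(m)=\sum_{k\ge0}\min\{1,m/2^k\}$.  Dilworth, Howard and Roberts
proved that in dimension $n\ge2$ the best bound for the distance to such a
set from a point of its convex hull lies between $\kappa(n-1)$ and
$\kappa(n)$, and is $\kappa(n-1)$ for the Euclidean norm.

We give a short, self-contained proof.  The upper bound comes from counting
the dyadic intervals on which a step function is not constant, the lower
bound from evaluating a series at one rational point, and the Euclidean
improvement from one inner product.  The same counting lemma also identifies
the extremal approximately convex function on a simplex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a set $A\subset\R^n$ comes close, in a given norm, to containing
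the midpoint of any two of its points.  How far from $A$ can a point of the
convex hull $\conv(A)$ be?  Dilworth, Howard and Roberts~\cite{DHR} answered
this exactly for the Euclidean norm and almost exactly for all other norms.
The purpose of this paper is to give a short proof of their theorem.

Write $[t]$ for the integer part of $t$ and $\fp t=t-[t]$ for the fractional
part.  For an integer $m\ge1$ put
\begin{equation}\label{kappa}
\kappa(m):=\sum_{k=0}^\infty\frac{\min\{2^k,m\}}{2^k}
=[\log_2m]+1+\frac{m}{2^{[\log_2m]}}.
\end{equation}
The terms with $k\le[\log_2m]$ equal $1$ and the others form a geometric
series, which gives the second equality.  Thus $\kappa$ is increasing, with
$\kappa(1)=2$, $\kappa(2)=3$ and $\kappa(3)=7/2$.

\begin{theorem}[{\cite[Theorem~1]{DHR}}]\label{main}
Let $\|\cdot\|$ be a norm on $\R^n$, where $n\ge2$.  There is a least
constant $C_{\|\cdot\|}$ such that, for all $A\subset\R^n$ and $\delta\ge0$,
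the condition
$$
\dist\Bigl(\frac{a+b}2,A\Bigr)\le\delta\quad\text{for all } a,b\in A
$$
implies $\dist(z,A)\le C_{\|\cdot\|}\delta$ for all $z\in\conv(A)$.  It
satisfies
$$
\kappa(n-1)\le C_{\|\cdot\|}\le\kappa(n),
$$
and $C_{\|\cdot\|}=\kappa(n-1)$ if the norm is Euclidean.
\end{theorem}

As noted in~\cite{DHR}, the weaker estimate
$C_{\|\cdot\|}\le2\lceil\log_2(n+1)\rceil$ can be read off from earlier work
of Casini and Papini~\cite{CP}.  The restriction $n\ge2$ is forced by the
term $\log_2(n-1)$.  (On the line the best constant is $1$, as one sees from
the midpoints of the gaps in the closure of $A$.)

Rescaling reduces the case $\delta>0$ to $\delta=1$, and the case $\delta=0$
follows by letting $\delta\searrow0$.  We therefore work with the following
notions from~\cite{DHR}.

\begin{defn}
A nonempty set $A$ in a normed space is {\bi approximately convex\/} if
$\dist((a+b)/2,A)\le1$ whenever $a,b\in A$.\qed
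\end{defn}

\begin{defn}
A real function $h$ on a convex set is {\bi approximately convex\/} if all
points $x,y$ of its domain satisfy
$$
h\Bigl(\frac{x+y}2\Bigr)\le\frac{h(x)+h(y)}2+1.\eqno\qed
$$
\end{defn}

Let $\Delta_m$ be the convex hull of the standard basis $e_0\cd e_m$ of
$\R^{m+1}$.  The examples for the lower bound are built from the function
\begin{equation}\label{E}
E(x):=\sum_{k=0}^\infty\frac1{2^k}\sum_{i=0}^m\fp{2^kx_i},
\qquad x=(x_0\cd x_m)\in\Delta_m,
\end{equation}
which is the subject of the second principal result of~\cite{DHR}.  We
reprove that result as well.

\begin{theorem}[{\cite[Theorem~2]{DHR}}]\label{extremal}
For $m\ge1$ the function $E$ is approximately convex on $\Delta_m$ and is
zero at the vertices.  Furthermore:
\begin{enumerate}
\item $E$ is lower semi-continuous.
\item $E$ has a maximum, equal to $\kappa(m)$.
\item If $h\cn\Delta_m\to\R$ is approximately convex, is bounded above or
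Borel measurable, and has $h(e_i)\le0$ for all $i$, then $h\le E$.
\end{enumerate}
So $E$ is the unique largest member of the class described in~{\rm(3)}.
\end{theorem}

The proofs are arranged as follows.  In~\S\ref{sec:bounds} we write a convex
combination of $m+1$ points as the integral of a step function with at most
$m$ jumps, and bisect the interval of integration repeatedly.  Only an
interval containing a jump contributes an error, so the $k$th round costs at
most the $k$th term of~\eqref{kappa}.  This replaces the induction on
dimension in~\cite[\S2.1]{DHR} and the recursion for $\kappa$ on which it
rests.  In~\S\ref{sec:E} we work directly with the series~\eqref{E}, in place
of the analysis of binary digits in~\cite[\S\S2.3--2.4]{DHR}.  Approximate
convexity follows from $\fp{s+t}\le\fp s+\fp t$, and at one explicit point the
series agrees with~\eqref{kappa} term by term.  Part~(3) of
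Theorem~\ref{extremal} is proved in~\S\ref{sec:largest}, without the maximum
principle of~\cite[\S2.2]{DHR}.  That subsection is not needed for
Theorem~\ref{main}.

Section~\ref{sec:sets} deduces the three assertions of Theorem~\ref{main}.
For the Euclidean one, \cite{DHR} uses a continuity property of sets of
norming functionals and a variational characterization of the regular
simplex.  Each of these is replaced by a few lines with inner products.

Several ideas are borrowed.  The function $E$, the use of its stretched
epigraph, and the plan of examining a local maximum of the distance in the
Euclidean case all come from~\cite{DHR} (see also the expanded
version~\cite{DHRnotes}).  The closest precedent for Lemma~\ref{dyadic} is
in the same authors' later paper~\cite[\S1.2]{DHRgeneral}, where averages
over nested partitions are used to show that a function defined by an infimum
over trees is extremal.  The two step functions to which we apply the lemma
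come from random number generation: they are the interval algorithm of Han
and Hoshi~\cite{HH} and the optimal tree of Knuth and Yao~\cite{KY}.  The
inner product estimate in~\S\ref{sec:euclid} is the familiar one behind
Jung's theorem~\cite{Jung}.  No result of these papers is assumed.  From
convexity theory we use only Carath\'eodory's theorem and the separation and
support theorems in~$\R^n$.

\section{Approximately Convex Functions}\label{sec:functions}

The link between sets and functions is the following observation
from~\cite{CP,DHR}.

\begin{prop}\label{dist}
If $A$ is an approximately convex set, then $x\mapsto\dist(x,A)$ is an
approximately convex function.
\end{prop}

\begin{proof}
For $a,b\in A$ the triangle inequality gives
$$
\dist\Bigl(\frac{x+y}2,A\Bigr)\le\frac{\|x-a\|+\|y-b\|}2+1.
$$
Take the infimum over $a$ and $b$.
\end{proof}

\subsection{Bounds from dyadic averages}\label{sec:bounds}

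\begin{thm}\label{bound}
Let $h$ be approximately convex and bounded above on $\conv\{a_0\cd a_m\}$,
with $h(a_i)\le0$ for all $i$.  Then $h\le\kappa(m)$.
\end{thm}

A {\bi dyadic interval of rank $k$\/} is one of the $2^k$ intervals
$[j/2^k,(j+1)/2^k)$ that partition $[0,1)$.

\begin{lemma}\label{dyadic}
Let $h$ be as in Theorem~\ref{bound} and let $g\cn[0,1)\to\{a_0\cd a_m\}$ be
measurable.  Let $N_k$ be the number of dyadic intervals of rank $k$ on which
$g$ is not constant.  Then
$$
h\biggl(\int_0^1g(t)\,dt\biggr)\le\sum_{k=0}^\infty\frac{N_k}{2^k}.
$$
\end{lemma}

\begin{proof}
We may suppose that the series converges.  Let $g_I$ be the average of $g$
over $I$, and put
$$
s_k:=\frac1{2^k}\sum_{I\text{ of rank }k}h(g_I),
$$
so that $s_0=h(\int_0^1g)$.  If $I'$ and $I''$ are the halves of $I$, then
$g_I$ is the midpoint of $g_{I'}$ and $g_{I''}$.  Hence
$$
h(g_I)\le\frac{h(g_{I'})+h(g_{I''})}2+1.
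$$
When $g$ is constant on $I$ the three averages coincide and the $1$ can be
omitted.  Summing over $I$ gives $s_k\le s_{k+1}+N_k/2^k$, and therefore
$$
s_0\le\sum_{k<r}\frac{N_k}{2^k}+s_r\quad\text{for every } r.
$$
Let $M\ge0$ be an upper bound for $h$.  Since $h(g_I)\le0$ when $g$ is
constant on $I$, we have $s_r\le MN_r/2^r$, and this bound tends to $0$ as
$r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $z=\sum_{i=0}^m\alpha_ia_i$ be a convex combination.  Cut $[0,1)$ into
consecutive half-open intervals of lengths $\alpha_0\cd\alpha_m$, and let
$g=a_i$ on the $i$th of them.  Then $\int_0^1g=z$.  A dyadic interval on
which $g$ is not constant contains a cut point, and there are at most $m$ of
those.  So $N_k\le\min\{2^k,m\}$, and the lemma gives $h(z)\le\kappa(m)$.
\end{proof}

\subsection{The function $E$ and its maximum}\label{sec:E}

The next result is all of Theorem~\ref{extremal} except part~(3).

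\begin{prop}\label{E-props}
For $m\ge1$ the function $E$ is approximately convex and lower
semi-continuous on $\Delta_m$, is zero at the vertices, and has maximum
$\kappa(m)$.
\end{prop}

\begin{proof}
Clearly $E(e_i)=0$.  The fractional part is nonnegative and lower
semi-continuous, and hence so is $E$.  In the series for $E((x+y)/2)$ the term
of index $0$ is at most $\sum_i(x_i+y_i)/2=1$, and the term of index $k+1$ is
$$
\frac1{2^{k+1}}\sum_{i=0}^m\fp{2^kx_i+2^ky_i}
\le\frac12\cdot\frac1{2^k}\sum_{i=0}^m\bigl(\fp{2^kx_i}+\fp{2^ky_i}\bigr).
$$
Summing over $k$ shows that $E$ is approximately convex.  As $E\le2(m+1)$,
Theorem~\ref{bound} applies and gives $E\le\kappa(m)$.

To find a point of equality, put $y_i:=2^i/(2^{m+1}-1)$ for $0\le i\le m$.
These numbers lie in $(0,1)$, have sum $1$, and are permuted cyclically by
doubling modulo~$1$.  Let $L$ be the power of $2$ with $m<L\le2m$, choose
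$c_0\cd c_m\in\{1,2\}$ with sum $L+1$, and define $w\in\Delta_m$ by
$$
w_i:=\frac{c_i-y_i}L.
$$
If $2^k<L$, then $0<2^kw_i<1$ for all $i$, so the numbers $\fp{2^kw_i}$ have
sum $2^k$.  If $2^k\ge L$, then they are $1-y_0\cd1-y_m$ in some order, so
they have sum $m$.  In both cases the sum is $\min\{2^k,m\}$.  Comparing
\eqref{E} with~\eqref{kappa} gives $E(w)=\kappa(m)$.
\end{proof}

\subsection{The extremal property of $E$}\label{sec:largest}

\begin{proof}[Proof of Theorem~\ref{extremal}\/{\rm(3)}]
Suppose first that $h$ is bounded above, and let $x\in\Delta_m$.  Expand each
$x_i$ in binary, using the terminating expansion when there is one.  For each
power $2^{-j}$ that occurs in $x_i$, take a half-open interval of length
$2^{-j}$ and label it $i$.  Lay all these intervals end to end from $0$,
longer ones first.  They fill $[0,1)$.  Let $g=e_i$ on those labelled $i$, so
that $\int_0^1g=x$.  The intervals of length at least $2^{-k}$ come first,
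and so they subdivide into $\sum_i[2^kx_i]$ dyadic intervals of rank $k$, on
each of which $g$ is constant.  Therefore
$$
N_k\le2^k-\sum_{i=0}^m[2^kx_i]=\sum_{i=0}^m\fp{2^kx_i},
$$
and Lemma~\ref{dyadic} gives $h(x)\le E(x)$.

It remains to show that a Borel measurable $h$ is bounded above.  This is a
standard argument (compare Ng and Nikodem~\cite{NN}).  Let $\phi$ be
measurable and approximately convex on $[0,1]$, with $\phi(0)=\phi(1)=0$.
Choose $M\ge1$ so that the set where $\phi>M$ has measure less than $1/4$.
For each $t\in[1/4,3/4]$ there is then an $s\in[0,1/4]$ with $\phi(t+s)\le M$
and $\phi(t-s)\le M$, so $\phi(t)\le M+1$.  Since $(M+1)/2+1\le M+1$, this
bound passes from $t$ to $t/2$ and to $(t+1)/2$, and hence to all of $[0,1]$.
Now Theorem~\ref{bound} gives $\phi\le\kappa(1)=2$.

Apply this to the restriction of $h$ to a segment, after subtracting an affine
function.  The result is
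$$
h((1-t)x+ty)\le(1-t)h(x)+th(y)+2\qquad(0\le t\le1).
$$
By induction on $j$ we get $h\le2j$ on every $j$-dimensional face of
$\Delta_m$, so $h\le2m$.
\end{proof}

\begin{remark}
The sum in Lemma~\ref{dyadic} is the expected number of binary digits of a
uniformly random $t$ that must be read to determine $g(t)$.  In this language
$E(x)$ is the quantity studied by Knuth and Yao~\cite{KY}, namely the least
expected number of fair coin tosses needed to sample from the
distribution~$x$.\qed
\end{remark}

\section{The Convex Hull of an Approximately Convex Set}\label{sec:sets}

Theorems~\ref{upper}, \ref{lower} and~\ref{euclid} below together prove
Theorem~\ref{main}.

\subsection{The upper bound for all norms}

\begin{thm}\label{upper}
Let $A$ be approximately convex for some norm on $\R^n$.  If $z$ is a convex
combination of $m+1$ points of $A$, then $\dist(z,A)\le\kappa(m)$.  In
particular $C_{\|\cdot\|}\le\kappa(n)$.
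\end{thm}

\begin{proof}
The function $\dist(\cdot,A)$ is continuous, is zero on $A$, and is
approximately convex by Proposition~\ref{dist}.  So Theorem~\ref{bound}
applies to it on the convex hull of the $m+1$ points.  By Carath\'eodory's
theorem we can take $m=n$ for every $z\in\conv(A)$.
\end{proof}

\subsection{The lower bound for all norms}

\begin{thm}\label{lower}
For every norm on $\R^n$, $n\ge2$, and every $\e>0$, there are a compact
approximately convex set $A$ and a point $z\in\conv(A)$ with
$\dist(z,A)\ge\kappa(n-1)-\e$.  In particular $C_{\|\cdot\|}\ge\kappa(n-1)$.
\end{thm}

\begin{proof}
Put $m=n-1$ and $\kappa=\kappa(m)$.  Choose a unit vector $u$, a linear
functional $\lambda$ of norm one with $\lambda(u)=1$, and an injective affine
map $T\cn\Delta_m\to\ker\lambda$.  By Proposition~\ref{E-props} there is a
point $w$ with $E(w)=\kappa$, and $E>\kappa-\e$ on a neighborhood of $w$ in
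$\Delta_m$.  After multiplying $T$ by a large constant, we may therefore
assume that
\begin{equation}\label{stretch}
\|T(x)-T(w)\|<2\kappa\quad\text{implies}\quad E(x)>\kappa-\e.
\end{equation}
Let
$$
A:=\{T(x)+tu:\ x\in\Delta_m,\ E(x)\le t\le\kappa\},\qquad z:=T(w).
$$
The set $A$ is compact because $E$ is lower semi-continuous.  It contains the
points $T(e_i)$, so $z\in\conv(A)$.  Since $E$ is approximately convex, the
midpoint of two points of $A$ has the form $T(x)+tu$ with
$E(x)-1\le t\le\kappa$.  Increasing $t$ by at most $1$ moves it into $A$, so
$A$ is approximately convex.

Now let $a=T(x)+tu\in A$.  If $\|T(x)-z\|\ge2\kappa$, then
$\|a-z\|\ge2\kappa-t\ge\kappa$.  Otherwise \eqref{stretch} gives
$\|a-z\|\ge\lambda(a-z)=t\ge E(x)>\kappa-\e$.
\end{proof}

\subsection{The exact constant in Euclidean space}\label{sec:euclid}

\begin{thm}\label{euclid}
If $A$ is approximately convex in Euclidean $\R^n$, $n\ge2$, then
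$\dist(z,A)\le\kappa(n-1)$ for all $z\in\conv(A)$.  With Theorem~\ref{lower},
this gives $C_{\|\cdot\|}=\kappa(n-1)$.
\end{thm}

\begin{lemma}\label{pair}
Let $A$ be a closed subset of Euclidean $\R^n$, and suppose that
$\dist(\cdot,A)$ has a local maximum $R>0$ at the origin.  Then there are
$a,b\in A$ with $\|a\|=\|b\|=R$ and $\la a,b\ra\le-R^2/n$.
\end{lemma}

\begin{proof}
Let $K:=\{a\in A:\|a\|=R\}$.  Fix a vector $v\ne0$, and let $p_t$ be a point
of $A$ nearest to $tv$.  For small $t>0$ we have
$\|p_t-tv\|\le R\le\|p_t\|$, and squaring shows that $\la p_t,v\ra>0$.  As
$t\searrow0$ the points $p_t$ have a cluster point $p\in K$, and
$\la p,v\ra\ge0$.  Since $v$ was arbitrary, no hyperplane strictly separates
the origin from the compact set $\conv(K)$.  Hence $0\in\conv(K)$.

By Carath\'eodory's theorem there is a convex combination
$\sum_{i=0}^n\alpha_ia_i=0$ with all $a_i\in K$.  Number the terms so that
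$\alpha_0$ is the largest coefficient.  Taking the inner product with $a_0$
gives
$$
\sum_{i=1}^n\alpha_i\la a_0,a_i\ra=-\alpha_0R^2.
$$
So $\alpha_i\la a_0,a_i\ra\le-\alpha_0R^2/n$ for some $i$.  For this $i$ we
have $0<\alpha_i\le\alpha_0$, and therefore $\la a_0,a_i\ra\le-R^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
We may assume that $A$ is closed, since passing to the closure preserves both
$\dist(\cdot,A)$ and approximate convexity.  By Carath\'eodory's theorem, $z$
lies in a simplex $\Delta$ with vertices in $A$.  Let $R$ be the maximum of
$\dist(\cdot,A)$ on $\Delta$, and translate so that it is attained at the
origin.  It is enough to show that $R\le\kappa(n-1)$, so assume $R>0$.

If the origin is a convex combination of at most $n$ vertices of $\Delta$,
then $R\le\kappa(n-1)$ by Theorem~\ref{upper}.  If not, it is an interior point
of $\Delta$ in $\R^n$, and Lemma~\ref{pair} provides points $a,b\in A$.  Their
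midpoint is within distance $1$ of $A$, so
$$
R\le1+\Bigl\|\frac{a+b}2\Bigr\|
=1+\sqrt{\frac{R^2+\la a,b\ra}2}
\le1+R\sqrt{\frac{n-1}{2n}}.
$$
The last square root equals $1/2$ for $n=2$, is less than $2/3$ for $n=3$, and
is less than $5/7$ for every $n$.  Thus $R\le2=\kappa(1)$ when $n=2$,
$R<3=\kappa(2)$ when $n=3$, and $R<7/2=\kappa(3)\le\kappa(n-1)$ when $n\ge4$.
\end{proof}

\end{document}
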